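\documentclass{amsart}
\usepackage{amssymb}

\title{Lusztig's Involution in the Alcove Path Model: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Waff{W_{\mathrm{aff}}}
\def\rev{\mathrm{rev}}
\def\wl{w_\circ^\lambda}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\outl}{\widehat{\gamma}}

\begin{document}

\begin{abstract}
Lenart realized Lusztig's involution on the canonical basis, in all Lie types, by reversing an admissible subset of the alcove path model and then applying Yang-Baxter moves. We give a short proof of this theorem. Its main step shows that the arrows of the crystal graph can still be recognized after one deletes from a gallery the intermediate alcoves of a segment that turns around a point. A Yang-Baxter move does not change the remaining alcoves, and the recognition criterion is symmetric under reversal. Both commutation theorems behind Lenart's result follow. No explicit description of the moves, or of chains in dihedral groups, is needed.
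\end{abstract}

\maketitle

\section{Introduction}

The {\em alcove path model} of Lenart and Postnikov \cite{LP,LP1} describes the crystal of an irreducible representation $V_\lambda$ of a complex simple Lie algebra. One chooses a sequence of roots $\Gamma$, called a {\em $\lambda$-chain}. The vertices of the crystal are then the {\em admissible subsets} of positions in $\Gamma$, and the arrows are given by {\em root operators}. Lenart \cite{Len} introduced two operations on admissible subsets, the {\em Yang-Baxter moves} and the reversal $J\mapsto J^\rev$. He proved that together they realize Lusztig's involution, and so generalized Sch\"utzenberger's evacuation to all types.

We give new proofs of the following results of \cite{Len}, for all types and all dominant weights:
\begin{enumerate}
\item the Yang-Baxter moves commute with the root operators, so every $\lambda$-chain yields the crystal graph of $V_\lambda$ (Theorem \ref{yb} and Corollary \ref{all});
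\item reversal exchanges the lowering and raising operators (Theorem \ref{rev});
\item reversal followed by Yang-Baxter moves is Lusztig's involution (Theorem \ref{main}, which is \cite[Theorem 5.11]{Len}).
\end{enumerate}

The work lies in (1) and (2), which have separate proofs in \cite{Len}. For (1), the moves are listed in six families; in each family, the occurrences of the simple roots are computed before and after the move, and every possible action of a root operator is examined. For (2), two lemmas on sign sequences are followed by five cases and their degenerations.

Here both statements come from a single criterion, Proposition \ref{key}. Suppose that some consecutive walls of a gallery pass through one point, and delete the alcoves between these walls. The criterion tells, from what remains of two galleries, whether they are joined by an arrow. The idea is as follows. A root operator reflects one segment of a gallery. The heights of the alcoves locate the beginning of this segment for a lowering operator, and its end for a raising operator. The two ends lie on distinct parallel walls, so the deletion cannot hide both. Hence one of the two operators can always be followed, and this suffices because they are mutually inverse.

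Section \ref{prelim} states the results that we quote. They are standard facts on Coxeter groups, the characterization of Lusztig's involution, and the identification in \cite{LP1} of the crystal for one particular $\lambda$-chain; the last two are also inputs in \cite{Len}. We take definitions from \cite{Len}, but none of its results. Section \ref{model} recalls the model and proves the criterion. Sections \ref{moves} and \ref{inv} apply it to the two operations, and Section \ref{other} recovers the formulas for keys.

Let us indicate the related work and the ideas that we borrow. Lenart and Lubovsky \cite[Theorem 3.8]{LL} extended (1) to the quantum alcove model, which we do not treat. The description of a root operator as fixing, reflecting, and translating three consecutive pieces goes back to Littelmann \cite{Li1}, and to Gaussent and Littelmann \cite{GL} for galleries. That reversing a path exchanges raising and lowering operators is also due to Littelmann \cite{Li2}. This symmetry underlies the versions of the involution for paths in \cite{BBO} and \cite[Section 4.5]{LNSSS}. The closest relative of our deletion that we know is the skeleton map of Wang \cite{Wa}. It sends positively folded alcove walks of maximal dimension to LS-galleries by retaining certain faces, and it is compatible with root operators. Lemmas \ref{steps} and \ref{ops} below restate properties from \cite{LP1}, while Lemmas \ref{dihedral}, \ref{initial} and Proposition \ref{revgal} correspond to constructions in \cite{Len}; we include their proofs. Our contribution is Proposition \ref{key} and the derivation of (1) and (2) from it.

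\section{Preliminaries}\label{prelim}

\subsection{Root systems}
Let $\Phi$ be a finite irreducible root system, with positive roots $\Phi^+$, simple roots $\alpha_1,\dots,\alpha_r$, and Weyl group $W$. We write $\ell$ for the length function, $w_\circ$ for the longest element, and $\alpha_{p^*}:=-w_\circ(\alpha_p)$. For $\beta\in\Phi^+$, we have $w<ws_\beta$ in Bruhat order if and only if $w(\beta)>0$. We label such a relation by $\beta$, and write $w\lessdot ws_\beta$ if it is a cover. The lifting property \cite[Proposition 2.2.7]{BB} gives, for a simple reflection $s$,
\begin{equation}\label{lift}
u\lessdot w,\quad su>u,\quad sw<w\qquad\Longrightarrow\qquad w=su\,.
\end{equation}
A {\em reflection ordering} of $\Phi^+$ is the order in which a minimal gallery from the antidominant to the dominant chamber crosses the root hyperplanes.

\begin{theorem}\cite[Proposition 4.3]{Dy}\label{dyer}
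Given a reflection ordering of a finite root system and $u\le w$ in its Weyl group, exactly one saturated chain from $u$ to $w$ has increasing labels.
\end{theorem}

\subsection{Affine Weyl groups}
For $\beta\in\Phi$ and $l\in\Z$, let $H_{\beta,l}:=\{x\mid\pair{x}{\beta}=l\}$. The reflection in this hyperplane is $s_{\beta,l}:x\mapsto s_\beta(x)+l\beta$. These reflections generate the group $\Waff$, which acts simply transitively on the {\em alcoves} cut out by the hyperplanes \cite[Chapter 4]{Hu}. The fundamental alcove $A_\circ$ is defined by $0<\pair{x}{\beta}<1$ for $\beta\in\Phi^+$.

A sequence of adjacent alcoves is a {\em reduced alcove path} if it is shortest for its endpoints. A {\em braid move} takes a segment going halfway around a face of codimension two, and replaces it with the other half. Any two reduced alcove paths with the same endpoints are connected by braid moves; this is the word property \cite[Theorem 3.3.1]{BB} for $\Waff$.

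\subsection{Crystal graphs and Lusztig's involution}
Fix a dominant weight $\lambda$; we ignore the trivial case $\lambda=0$. The crystal graph of $V_\lambda$ has the canonical basis $\B_\lambda$ as its vertex set, and arrows of color $p$ given by Kashiwara's operator $\widetilde F_p$, whose partial inverse is $\widetilde E_p$. Its only source is the element $v_\lambda$ of weight $\lambda$, from which every vertex can be reached. It has a unique sink $v_\lambda^{low}$. {\em Lusztig's involution} $\eta_\lambda$ is a permutation of $\B_\lambda$ satisfying
\begin{equation}\label{eta}
\eta_\lambda(v_\lambda)=v_\lambda^{low}\,,\qquad \eta_\lambda\widetilde F_p=\widetilde E_{p^*}\eta_\lambda\quad(p=1,\dots,r)\,;
\end{equation}
see \cite[Proposition 21.1.2]{Lu} and \cite[Proposition 7.1]{BZ}. These conditions determine it.

The link with the model recalled in the next section is the following.

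\begin{theorem}\cite{LP1}\label{lex}
For one particular $\lambda$-chain $\Gamma$, the lexicographic one, the colored graph $\A(\Gamma)$ is isomorphic to the crystal graph of $V_\lambda$ by a weight-preserving map.
\end{theorem}

\section{The Alcove Path Model}\label{model}

The definitions in Subsections \ref{chains}--\ref{rootops} are those of \cite{LP1,Len}. To save signs, we apply $x\mapsto-x$ to all alcove paths and galleries. This does not affect $\lambda$-chains, admissible subsets, their weights, or the root operators. Intervals consist of integers, and $[n]:=\{1,\dots,n\}$.

\subsection{$\lambda$-chains, admissible subsets, and galleries}\label{chains}
Let $(C_0,\dots,C_n)$ be a reduced alcove path from $C_0=-A_\circ$ to $C_n=\lambda-A_\circ$. It crosses precisely the hyperplanes $H_{\beta,l}$ with $\beta\in\Phi^+$ and $0\le l<\pair{\lambda}{\beta}$, each once and in the direction of $\beta$. Let $H_i=H_{\beta_i,l_i}$ be the one between $C_{i-1}$ and $C_i$, and let $t_i$ be the reflection in it. The sequence $\Gamma=(\beta_1,\dots,\beta_n)$ is called a {\em $\lambda$-chain}; it determines the path.

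Given $J\subseteq[n]$ and $0\le i\le n$, let $x_i$ be the product of the $t_j$ for $j\in J\cap[i]$, with $j$ increasing from left to right. Let $w_i\in W$ be the linear part of $x_i$, and set $w(J):=w_n$. The {\em weight} of $J$ is $\mu(J):=x_n(\lambda)$, and its {\em gallery} is
\[\gamma(J):=(D_0,\dots,D_{n+1})\,,\qquad D_i:=x_i(C_i)\ \ (i\le n)\,,\qquad D_{n+1}:=\{\mu(J)\}\,.\]
We write $x_i(J)$, $w_i(J)$, and so on when several subsets are present. By simple transitivity, $D_i$ determines $x_i$ for $i\le n$.

The subset $J$ is {\em admissible} if $w_{j-1}\lessdot w_j$ for all $j\in J$, or equivalently if
\begin{equation}\label{adm}
\ell(w_i)=\#(J\cap[i])\qquad\text{for all }i\in[n]\,.
\end{equation}
The set of admissible subsets is denoted by $\A(\Gamma)$.

\subsection{Combinatorial properties}
For the rest of this section, fix a simple root $\alpha=\alpha_p$. If $D$ is an alcove or consists of a single weight, its {\em height} is the integer
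\[h_\alpha(D):=\sup_{x\in D}\,\pair{x}{\alpha}\,.\]
Let $J$ be admissible. The {\em state} at $i\in[0,n+1]$ is $(h_i,\varepsilon_i)$, where $h_i:=h_\alpha(D_i)$, the sign $\varepsilon_i$ is that of the root $w_i^{-1}(\alpha)$ for $i\le n$, and $\varepsilon_{n+1}:=-$. Thus, for $i\le n$, we have $\varepsilon_i=+$ if and only if $s_\alpha w_i>w_i$. The state at $0$ is $(0,+)$.

{\em Step $i$} is the passage from $i-1$ to $i$. For $i\le n$, its {\em wall} is $x_{i-1}(H_i)=x_i(H_i)$. If this wall is $H_{\alpha,l}$, we call $i$ an {\em $\alpha$-step of level $l$}. Step $n+1$ (denoted $\infty$ in \cite{Len}) always counts as an $\alpha$-step, of level $h_{n+1}=\pair{\mu(J)}{\alpha}$.

\begin{lemma}\label{steps}
An $\alpha$-step of level $l$ changes the state in one of three ways:
\[\begin{array}{ll}
\text{a {\em rise}:}&(l,+)\to(l+1,+)\,,\\
\text{a {\em fold}:}&(l,+)\to(l,-)\,,\\
\text{a {\em fall}:}&(l+1,-)\to(l,-)\,.
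\end{array}\]
It is a fold if it lies in $J$, and is not a fold if it lies in $[n]\setminus J$. Any other step preserves the height and does not change the sign from $+$ to $-$.
\end{lemma}

\begin{proof}
Let $i\le n$. The root $\delta:=w_{i-1}(\beta_i)$ points from $D_{i-1}$ across the wall of step $i$. The gallery crosses this wall if $i\notin J$, and $D_i=D_{i-1}$ if $i\in J$. If $\delta=\alpha$, then $\varepsilon_{i-1}=+$, and we get a rise or a fold, respectively. If $\delta=-\alpha$, then $\varepsilon_{i-1}=-$ and admissibility forces $i\notin J$, so we get a fall. If $\delta\ne\pm\alpha$, the height is unchanged, and the claim on signs is (\ref{lift}). Finally, $D_n=\mu(J)-w_n(A_\circ)$, so step $n+1$ is a fold if $\varepsilon_n=+$ and a fall otherwise.
\end{proof}

\subsection{Root operators}\label{rootops}
Let $M(J)$ be the largest level of an $\alpha$-step of $J$. The operator $F_p$ is defined on $J$ when $M(J)>0$. In that case, let $m$ be the first $\alpha$-step of level $M(J)$, and $k$ the preceding $\alpha$-step. The operator $E_p$ is defined when $M(J)>h_{n+1}$. In that case, let $k$ be the last $\alpha$-step of level $M(J)$, and $m$ the next $\alpha$-step. Each operator {\em toggles} $k$ and $m$, that is, it replaces $J$ by its symmetric difference with $\{k,m\}\cap[n]$. The arrows $J\to F_p(J)$ of color $p$ make $\A(\Gamma)$ a colored graph.

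The next definition records the effect of $F_p$ on a gallery.

\begin{definition}\label{arrow}
Let $(D_i)$ and $(D_i')$ be sequences of alcoves and single weights, with the same finite totally ordered index set. We write $(D_i)\xrightarrow{\alpha}(D_i')$ if there are an integer $M$ and a partition of the index set into nonempty intervals $P<Q<R$ such that
\[D_i'=\begin{cases}D_i&\text{if }i\in P\,,\\ s_{\alpha,M-1}(D_i)&\text{if }i\in Q\,,\\ D_i-\alpha&\text{if }i\in R\,,\end{cases}\]
and such that $h_\alpha(D_i)\le M$ and $h_\alpha(D_i')\le M-1$ for all $i$.
\end{definition}

\begin{lemma}\label{ops}
We have $M(J)=\max_i h_i$. The operators $F_p$ and $E_p$ preserve admissibility and are mutually inverse. If $K=F_p(J)$ is obtained by toggling $k<m$, then:
\begin{enumerate}
\item $k$ and $m$ are consecutive $\alpha$-steps of both $J$ and $K$;
\item step $k$ has level $M(J)-1$ in both $J$ and $K$, and step $m$ has level $M(J)$ in $J$;
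\item $\gamma(J)\xrightarrow{\alpha}\gamma(K)$, with $M=M(J)$ and $Q=[k,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{steps} throughout. The level of an $\alpha$-step $i$ is $\min(h_{i-1},h_i)$. Let $M:=\max_i h_i$, and let $k$ be the first index of height $M$. Either $k=0$ or step $k$ is a rise, so the state at $k$ is $(M,+)$. This state persists until the next $\alpha$-step $m$, which must be a fold of level $M$. Hence $M(J)=M$, and if $M>0$ then $F_p$ toggles these $k$ and $m$.

Likewise, suppose that $M>h_{n+1}$, and let $m-1$ be the last index of height $M$. Step $m$ is a fall, so the state at $m-1$ is $(M,-)$. This state persists backwards until the preceding $\alpha$-step $k$, which exists because $\varepsilon_0=+$, and which must be a fold of level $M$. Hence $E_p$ toggles these $k$ and $m$.

Toggling a position $j\le n$ multiplies each $x_i$ with $i\ge j$ on the left by the reflection in the wall of step $j$. Thus $F_p$ fixes $D_i$ for $i<k$, applies $s_{\alpha,M-1}$ for $k\le i<m$, and applies $s_{\alpha,M-1}s_{\alpha,M}$, the translation by $-\alpha$, for $i\ge m$. (This includes the case $m=n+1$, where $s_{\alpha,M}$ fixes $\mu(J)$.) In the same three ranges, $E_p$ applies the identity, $s_{\alpha,M}$, and the translation by $\alpha$. In particular, the set of $\alpha$-steps and the wall of step $k$ do not change. Both sides of (\ref{adm}) change only for $k\le i<m$; by the signs found above, they both increase by $1$ under $F_p$ and both decrease by $1$ under $E_p$. So admissibility is preserved.

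After applying $F_p$, the heights in the three ranges are at most $M-1$, equal to $M-1$, and at most $M-2$. This completes (1)--(3), and shows that $E_p$ then toggles the same pair. After applying $E_p$, the heights are at most $M$, equal to $M+1$, and at most $M+1$, so $F_p$ then toggles the same pair.
\end{proof}

\subsection{Recognizing the arrows}
Let $0\le a<b\le n$. The {\em outline} $\outl(J)$ is the sequence obtained from $\gamma(J)$ by deleting the $D_i$ with $a<i<b$. The steps in $(a,b]$ are called {\em hidden}, and the others {\em visible}. For a visible step $i$, both $D_{i-1}$ and $D_i$ are retained. Thus the outline determines $J\setminus(a,b]$, $w_a$, and $w_b$.

\begin{definition}
The interval $(a,b]$ is a {\em block} of $\Gamma$ if
\begin{enumerate}
\item[(B1)] the hyperplanes $H_{a+1},\dots,H_b$ have a common point $z$;
\item[(B2)] an admissible subset is determined by its outline.
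\end{enumerate}
\end{definition}

\begin{proposition}\label{key}
Let $(a,b]$ be a block, and let $J,K\in\A(\Gamma)$. Then $K=F_p(J)$ if and only if $\outl(J)\xrightarrow{\alpha}\outl(K)$.
\end{proposition}

\begin{proof}
By (B1), the point $z_J:=x_a(z)=\dots=x_b(z)$ lies on the wall of every hidden step of $J$. So all hidden $\alpha$-steps of $J$ have the same level.

Suppose that $K=F_p(J)$. The toggled steps $k$ and $m$ have different levels, so they are not both hidden. Hence $[k,m)$ contains a retained index. Since $0$ and $n+1$ are also retained, the relation in Lemma \ref{ops} (3) restricts to the outlines.

For the converse, note first that the maximal height of any admissible subset is attained on its outline. Indeed, the $\alpha$-step following a rise has a larger level, so the height is constant from a hidden rise up to $b$. Therefore $h_i\le\max(h_a,h_b)$ for $a\le i\le b$.

Now assume that $\outl(J)\xrightarrow{\alpha}\outl(K)$, with data $M,P,Q,R$. Set
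\[\sigma:=s_{\alpha,M-1}\,,\qquad k:=\min Q\,,\qquad m:=1+\max Q\,.\]
For $i\in Q$, the term $D_i$ is an alcove, so $x_i(K)=\sigma x_i(J)$ and $h_i(J)+h_i(K)=2M-1$. The bounds in Definition \ref{arrow} now give
\begin{equation}\label{heights}
\begin{gathered}
h_i(J)=M\ \text{ and }\ h_i(K)=M-1\ \text{ on }Q\,,\\
h_i(J)<M\ \text{ on }P\,,\qquad h_i(K)<M-1\ \text{ on }R\,.
\end{gathered}
\end{equation}
Hence $M(J)=M$ and $M(K)=M-1$. Since $0\in P$ and $n+1\in R$, both $F_p(J)$ and $E_p(K)$ are defined.

Apply the first part of the proof, and then (\ref{heights}), to the pairs $(J,F_p(J))$ and $(E_p(K),K)$. We find that their outlines are related with the same integer $M$, and with middle intervals $Q_F$ and $Q_E$ such that $\min Q_F=k$ and $\max Q_E=m-1$. By Lemma \ref{ops}, the sets $Q_F$ and $Q_E$ consist of the retained indices in $[k,m_F)$ and $[k_E,m)$, where
\begin{itemize}
\item $m_F$ is the first $\alpha$-step of $J$ after $k$, and has level $M$;
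\item $k_E$ is the last $\alpha$-step of $K$ before $m$, and has level $M-1$.
\end{itemize}
If $m_F=m$, then $F_p(J)$ and $K$ have the same outline. If $k_E=k$, then $E_p(K)$ and $J$ have the same outline. By (B2), it suffices to prove one of these two equalities.

We claim that, for both $J$ and $K$,
\begin{equation}\label{claim}
\text{a visible step $i\in[k,m]$ is an $\alpha$-step if and only if $i\in\{k,m\}$.}
\end{equation}
One of $i-1$ and $i$ lies in $Q$, so for $i\le n$ the walls of step $i$ in $J$ and $K$ differ by $\sigma$. Thus $i$ is an $\alpha$-step of both subsets or of neither; this is also true for $i=n+1$. By (\ref{heights}), the step changes the height of $J$ if $i=k$, and that of $K$ if $i=m$. If $k<i<m$, it changes neither height, so as an $\alpha$-step it would be a fold of both subsets. But a fold starts with the sign $+$, and $w_{i-1}(K)=s_\alpha w_{i-1}(J)$ shows that the two signs at $i-1$ are opposite. This proves (\ref{claim}).

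If $a\notin Q$, all steps in $(k,m]$ are visible, so $m_F=m$. If $b\notin Q$, all steps in $[k,m)$ are visible, so $k_E=k$. Finally, let $a,b\in Q$. Then steps $k$ and $m$ are visible. If both equalities failed, then $m_F$ and $k_E$ would be hidden by (\ref{claim}), whence $z_J\in H_{\alpha,M}$ and $z_K\in H_{\alpha,M-1}$. This is impossible, because $z_J=\sigma(z_K)$ and $\sigma$ fixes $H_{\alpha,M-1}$.
\end{proof}

\section{Yang-Baxter Moves}\label{moves}

Let $\Gamma$ and $\Gamma'$ be $\lambda$-chains whose alcove paths differ by a braid move between $C_a$ and $C_b$. Then $H_{a+1},\dots,H_b$ are all the hyperplanes through a face of codimension two. The segment $(\beta_{a+1},\dots,\beta_b)$ is a reflection ordering of the positive roots $\overline\Phi^+$ of a rank two subsystem, and $\Gamma'$ is obtained by reversing this segment. These are the transformations of $\lambda$-chains in \cite[Section 4.2]{Len}; cf.\ the proof of \cite[Lemma 9.3]{LP}.

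\subsection{Dihedral reflection subgroups}
The following lemma is what is needed to define the moves. Its passage to a coset is standard; cf.\ \cite{BFP}.

\begin{lemma}\label{dihedral}
Suppose that some saturated chain from $u$ to $w$ in $W$ has all its labels in $\overline\Phi^+$. Then exactly one saturated chain from $u$ to $w$ has labels forming a subsequence of $(\beta_{a+1},\dots,\beta_b)$. The same holds for the reversed segment.
\end{lemma}

\begin{proof}
Let $\overline W$ be the Weyl group of the subsystem, and let $y$ have minimal length in $u\overline W$. Then $y(\overline\Phi^+)\subseteq\Phi^+$, so $yx(\beta)$ and $x(\beta)$ have the same sign for $x\in\overline W$ and $\beta\in\overline\Phi^+$. Hence multiplication by $y$ identifies the ascending chains with labels in $\overline\Phi^+$ from $y^{-1}u$ to $y^{-1}w$ in $\overline W$ with those from $u$ to $w$ in $W$. In $\overline W$, the longest of these chains are the saturated ones. By the hypothesis, the same is true in $W$. Now apply Theorem \ref{dyer} to $\overline W$.
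\end{proof}

For $J\in\A(\Gamma)$, the set $J\cap(a,b]$ gives a saturated chain from $w_a$ to $w_b$. The {\em Yang-Baxter move} $J\mapsto Y(J)$ replaces this set with the unique subset of $(a,b]$ that gives a saturated chain with the same endpoints for $\Gamma'$. By Lemma \ref{dihedral}, it is a bijection $\A(\Gamma)\to\A(\Gamma')$. This is the map tabulated in \cite[Section 4]{Len}.

\subsection{Yang-Baxter moves and root operators}

\begin{theorem}\label{yb}
A Yang-Baxter move preserves $\mu(J)$ and $w(J)$. Moreover, $K=F_p(J)$ if and only if $Y(K)=F_p(Y(J))$.
\end{theorem}

\begin{proof}
The interval $(a,b]$ is a block of both chains: take $z$ in the face of codimension two, and use Lemma \ref{dihedral} for (B2). The affine maps $x_b(J)$ and $x_b(Y(J))$ have the same linear part $w_b$ and the same value $x_a(z)$ at $z$, so they are equal. Hence the move preserves $x_i$ for all $i\notin(a,b)$, and $\outl(Y(J))=\outl(J)$. Now apply Proposition \ref{key}.
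\end{proof}

\begin{corollary}\label{all}
For every $\lambda$-chain $\Gamma$, there is a unique isomorphism of colored graphs $\A(\Gamma)\to\B_\lambda$, and it preserves weights. All compositions of Yang-Baxter moves between two given $\lambda$-chains coincide.
\end{corollary}

\begin{proof}
Connect $\Gamma$ to the chain in Theorem \ref{lex} by braid moves, and use Theorem \ref{yb}. Both uniqueness statements hold because every vertex can be reached from the unique source.
\end{proof}

From now on we identify $\A(\Gamma)$ with $\B_\lambda$. The subset $J_{\max}:=\emptyset$ has weight $\lambda$, so it is the source.

\section{Lusztig's Involution}\label{inv}

\subsection{Reversing $\lambda$-chains and admissible subsets}
Let $W_\lambda$ be the stabilizer of $\lambda$, with root system $\Phi_\lambda$ and longest element $\wl$, and let $q:=\#(\Phi^+\setminus\Phi_\lambda)$. The minimal coset representatives form the set $W^\lambda=\{w\mid w(\Phi_\lambda^+)\subseteq\Phi^+\}$. The map $w\mapsto w_\circ w\wl$ is an involution of $W^\lambda$, and
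\begin{equation}\label{len}
\ell(w_\circ w\wl)=q-\ell(w)\qquad\text{for }w\in W^\lambda\,.
\end{equation}

As in \cite[Section 5]{Len}, fix a $\lambda$-chain $\Gamma$ in which the first occurrences of all the roots precede every repetition. In other words, $\beta_1,\dots,\beta_q$ are the roots in $\Phi^+\setminus\Phi_\lambda$, and $H_1,\dots,H_q$ pass through the origin. Consequently, $C_q=\wl(A_\circ)$.

\begin{lemma}\label{initial}
For $J\in\A(\Gamma)$, all $w_i$ lie in $W^\lambda$. Each $y\in W^\lambda$ equals $w(J_0)$ for exactly one admissible $J_0\subseteq[q]$. In particular, $(0,q]$ is a block.
\end{lemma}

\begin{proof}
If $w_{i-1}\in W^\lambda$ and $w_i\notin W^\lambda$, then (\ref{lift}), applied to the inverses, shows that $s_{\beta_i}$ is a simple reflection in $W_\lambda$. This contradicts $\pair{\lambda}{\beta_i}>0$.

Continuing $(C_0,\dots,C_q)$ by a reduced path to $A_\circ$ extends $\beta_1,\dots,\beta_q$ to a reflection ordering. Consider the chain from $1$ to $y$ given by Theorem \ref{dyer}. If $y\ne1$, its last label $\beta$ satisfies $y(\beta)<0$, so $\beta\notin\Phi_\lambda$. Hence all its labels are among $\beta_1,\dots,\beta_q$.
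\end{proof}

Following \cite{Len}, define
\begin{align*}
\Gamma^\rev&:=(\beta_1,\dots,\beta_q,\wl(\beta_n),\dots,\wl(\beta_{q+1}))\,,\\
J^\rev&:=J_0\cup\{n+q+1-j\mid j\in J,\ j>q\}\,,
\end{align*}
where $J_0\subseteq[q]$ is the admissible subset with $w(J_0)=w_\circ w(J)\wl$.

We take outlines with respect to the block $(0,q]$, and make one adjustment. The first term of every outline is $-A_\circ$; it has height $0$, and its index lies in $P$ in Definition \ref{arrow}. So Proposition \ref{key} remains true if we replace this term with $\{0\}$. In this section, therefore,
\[\outl(J)=(\{0\},D_q,\dots,D_n,\{\mu(J)\})\,.\]

\begin{proposition}\label{revgal}
The sequence $\Gamma^\rev$ is a $\lambda$-chain, $J^\rev\in\A(\Gamma^\rev)$, and $(J^\rev)^\rev=J$. We have $w(J^\rev)=w_\circ w_q(J)\wl$. The outline $\outl(J^\rev)$ is obtained by reading $\outl(J)$ backwards and applying the map
\[\omega_J:x\mapsto w_\circ(\mu(J)-x)\,.\]
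In particular, $\mu(J^\rev)=w_\circ(\mu(J))$.
\end{proposition}

\begin{proof}
The involution $\tau:x\mapsto\lambda-\wl(x)$ permutes the alcoves and exchanges $C_q$ and $C_n$. Hence $(C_0,\dots,C_q=\tau(C_n),\tau(C_{n-1}),\dots,\tau(C_q))$ is an alcove path of length $n$ from $C_0$ to $C_n$. It is therefore reduced, and its $\lambda$-chain is $\Gamma^\rev$. Its $i$th reflection is $\tau t_{n+q+1-i}\tau$ for $i>q$. We claim that
\begin{equation}\label{xrev}
x_i(J^\rev)=\omega_J\,x_{n+q-i}(J)\,\tau\qquad\text{for }q\le i\le n\,.
\end{equation}
For $i=q$, both sides fix the origin and have linear part $w_\circ w(J)\wl$. In passing from $i-1$ to $i$, both are multiplied on the right by $\tau t_{n+q+1-i}\tau$ if $n+q+1-i\in J$, and both are unchanged otherwise. This proves (\ref{xrev}).

Evaluating (\ref{xrev}) on $\tau(C_{n+q-i})$, and on $\lambda=\tau(0)$ for $i=n$, gives the statement on outlines. Taking linear parts gives $w_i(J^\rev)=w_\circ w_{n+q-i}(J)\wl$, so $J^\rev$ is admissible by (\ref{len}). The case $i=n$ is the formula for $w(J^\rev)$. Together with the uniqueness in Lemma \ref{initial}, it gives $(J^\rev)^\rev=J$.
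\end{proof}

\subsection{Reversal and root operators}

\begin{theorem}\label{rev}
We have $K=F_p(J)$ if and only if $J^\rev=F_{p^*}(K^\rev)$.
\end{theorem}

\begin{proof}
Since reversal is involutive, one implication suffices. Let $K=F_p(J)$, and write $\alpha:=\alpha_p$, $\alpha^*:=\alpha_{p^*}$, and $c:=\pair{\mu(J)}{\alpha}$. By Proposition \ref{key}, the outlines $(D_i)$ of $J$ and $(D_i')$ of $K$ satisfy Definition \ref{arrow} with some data $M,P,Q,R$. As $\mu(K)=\mu(J)-\alpha$, we have
\[\omega_K(x)=\omega_J(x+\alpha)=\omega_J(x)+\alpha^*\,,\qquad \pair{\omega_J(x)}{(\alpha^*)}=\pair{x}{\alpha}-c\,.\]
In particular, $\omega_K\,s_{\alpha,M-1}=\omega_J\,s_{\alpha,M}=s_{\alpha^*,M-c}\,\omega_J$. Therefore
\[\omega_J(D_i)=\begin{cases}\omega_K(D_i')&\text{if }i\in R\,,\\ s_{\alpha^*,M-c}(\omega_K(D_i'))&\text{if }i\in Q\,,\\ \omega_K(D_i')-\alpha^*&\text{if }i\in P\,,\end{cases}\]
while $h_{\alpha^*}(\omega_K(D_i'))\le M-c+1$ and $h_{\alpha^*}(\omega_J(D_i))\le M-c$. By Proposition \ref{revgal}, this says that $\outl(K^\rev)\xrightarrow{\alpha^*}\outl(J^\rev)$, with the integer $M-c+1$. Now apply Proposition \ref{key} to $\Gamma^\rev$.
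\end{proof}

Let $Y:\A(\Gamma^\rev)\to\A(\Gamma)$ be any composition of Yang-Baxter moves, and set $J^*:=Y(J^\rev)$. By Corollary \ref{all}, the choice of moves is immaterial. Let $J_{\min}:=[q]$. By Lemma \ref{initial} and (\ref{len}), this is the admissible subset of $[q]$ with $w(J_{\min})=w_\circ\wl$.

\begin{theorem}\label{main}
The map $J\mapsto J^*$ is Lusztig's involution $\eta_\lambda$. The operator $F_p$ is defined on $J$ exactly when $E_{p^*}$ is defined on $J^*$, and
\[(J_{\min})^*=J_{\max}\,,\qquad(J_{\max})^*=J_{\min}\,,\qquad(F_p(J))^*=E_{p^*}(J^*)\quad(p=1,\dots,r)\,.\]
Thus the poset generated by the arrows of $\A(\Gamma)$ is self-dual, with maximum $J_{\max}$ and minimum $J_{\min}$.
\end{theorem}

\begin{proof}
By Theorems \ref{yb} and \ref{rev}, the map is a permutation of $\A(\Gamma)$ such that $K=F_p(J)$ if and only if $K^*=E_{p^*}(J^*)$. So it exchanges the unique source and the unique sink. It thus satisfies (\ref{eta}), and equals $\eta_\lambda$. Finally, $(J_{\min})^\rev=\emptyset$ and $Y(\emptyset)=\emptyset$, so $(J_{\min})^*=J_{\max}$. Hence $J_{\min}$ is the sink, and $(J_{\max})^*=J_{\min}$.
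\end{proof}

\begin{example}
In type $A_2$, let $\lambda=\theta:=\alpha_1+\alpha_2$. The chains $\Gamma=(\alpha_1,\theta,\alpha_2,\theta)$ and $\Gamma'=(\alpha_2,\theta,\alpha_1,\theta)$ differ by a braid move in the block $(0,3]$. The subset $J=\{1,4\}\in\A(\Gamma)$ is moved to $J'=\{3,4\}\in\A(\Gamma')$. For $\alpha=\alpha_2$, their heights $h_0,\dots,h_5$ are
\[0,[0,1],1,1,0\qquad\text{and}\qquad 0,[1,1],1,1,0\,,\]
with the deleted terms in brackets. Thus $F_2(J)=\{1,2\}$ and $F_2(J')=\{1,3\}$. The toggled positions differ, but on the outline both operators act with $M=1$, $P=\{0\}$, $Q=\{3\}$, and $R=\{4,5\}$. Here $\Gamma^\rev=\Gamma$, and in $\A(\Gamma)$ we find $J^*=\{3,4\}$ and $(F_2(J))^*=\{3\}=E_1(J^*)$.
\end{example}

\section{Other Applications}\label{other}

In the setting of Section \ref{inv}, the {\em initial key} and the {\em final key} of $J$ are $\kappa_0(J):=w_q(J)$ and $\kappa_1(J):=w(J)$. We recover \cite[Corollary 6.2]{Len}.

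\begin{corollary}
For $J\in\A(\Gamma)$, we have
\[\mu(J^*)=w_\circ(\mu(J))\,,\qquad\kappa_1(J^*)=w_\circ\kappa_0(J)\wl\,,\qquad\kappa_0(J^*)=w_\circ\kappa_1(J)\wl\,.\]
\end{corollary}

\begin{proof}
The first two formulas follow from Proposition \ref{revgal} and Theorem \ref{yb}. For the third, apply the second to $J^*$.
\end{proof}

\begin{remark}
Theorem \ref{lex} and (\ref{eta}) are needed only to connect the model with the canonical basis. Indeed, if $J\ne\emptyset$, then $w(J)^{-1}(\alpha_p)<0$ for some $p$. Step $n+1$ is then a fall, so $E_p(J)$ is defined. Since $E_p$ raises weights, every admissible subset can be reached from $\emptyset$, which is the only source. Hence $\A(\Gamma)$ has no nontrivial automorphisms. Theorems \ref{yb} and \ref{rev} alone then show that $J\mapsto J^*$ is a well-defined involution satisfying the formulas in Theorem \ref{main}.
\end{remark}

\end{document}
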